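\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\mc}{\mathcal C}
\newcommand{\pp}{\mathcal P}
\newcommand{\mx}{\mathcal X}
\newcommand{\mv}{\mathcal V}
\newcommand{\mz}{\mathcal Z}
\newcommand{\lal}{\langle}
\newcommand{\ral}{\rangle}
\newcommand{\e}{\varepsilon}

\title[Cucker--Smale flocking with a common noise]{Cucker--Smale flocking with a common multiplicative noise: a short proof of well-posedness and the mean-field limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Choi and Salem on the existence, uniqueness and Wasserstein stability of measure-valued solutions to the kinetic Cucker--Smale equation with a common multiplicative noise. Dilating the velocities about their mean by a geometric Brownian motion removes the noise and leaves the alignment force unchanged. A single Gronwall estimate for the resulting deterministic equation then yields all three assertions. The stability bound is linear in the initial distance, and only one of the two solutions needs a compact support in velocity. The mean-field limit and the phase transition follow at once.
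\end{abstract}

\maketitle

\section{Introduction}

This paper concerns Cucker--Smale particles whose communication weight is perturbed by one white noise, common to all of them. Fix a probability space $(\Omega,\mathcal F,\mathbb P)$ with a complete filtration $(\mathcal F_t)_{t\ge0}$, a real $(\mathcal F_t)$-Brownian motion $B$ with $B_0=0$, and a noise strength $\sigma\ge0$. We put $c:=\sqrt{2\sigma}$. The positions and velocities $X^i_t,V^i_t\in\R^d$, $1\le i\le N$, start from deterministic values and obey
\begin{equation}\label{sde}
dX^i_t=V^i_t\,dt,\qquad dV^i_t=F[\mu^N_t](X^i_t,V^i_t)\,dt+c\,(\bar V_t-V^i_t)\circ dB_t .
\end{equation}
Here $\mu^N_t:=\frac1N\sum_i\delta_{(X^i_t,V^i_t)}$, $\bar V_t:=\frac1N\sum_iV^i_t$, and, for a bounded weight $\psi:\R_+\to\R_+$,
\[
F[\mu](x,v):=\int_{\R^{2d}}\psi(|x-x'|)(v'-v)\,\mu(dx',dv').
\]

For $\sigma=0$ this is the model of Cucker and Smale \cite{CuS}, whose kinetic limit is treated in \cite{CCR,HL}. The common noise was introduced, in the It\^o sense, by Ahn and Ha \cite{AH}. Its effect on the flocking of finitely many particles is studied in \cite{CDP,HZ,TLY}. Since the noise is shared, it survives as $N\to\infty$, and the limiting equation is stochastic:
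\begin{equation}\label{spde}
d\mu_t+v\cdot\nabla_x\mu_t\,dt+\nabla_v\cdot(F[\mu_t]\mu_t)\,dt+c\,\nabla_v\cdot\big((\bar v_t-v)\mu_t\big)\circ dB_t=0,
\qquad \bar v_t:=\int v\,d\mu_t .
\end{equation}

Choi and Salem \cite{CS} established well-posedness and stability for \eqref{spde} in the space of measures. They bound the velocity support and the distance between two solutions by a stochastic Gronwall inequality, which rests on a comparison theorem for stochastic differential equations. They construct the solution as a limit of empirical measures, pass to the limit in each term of the weak formulation, and finish with the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion. They also use, without proof, uniqueness for a linear stochastic transport equation. Among related works, Coghi and Flandoli \cite{CF} treat environmental noise with globally Lipschitz interactions. Rosello \cite{Ros} allows space-dependent noise and obtains convergence in law along subsequences; for bounded noise coefficients he also proves strong convergence, and uniqueness among solutions of transport form. Ha, Jung and R\"ockner \cite{HJR} construct Sobolev solutions of \eqref{spde}, and refer to \cite{CS} for measures. We know of no other proof of the full theorem of \cite{CS}.

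Our purpose is to prove that theorem without any stochastic estimate. The mechanism is already visible in \eqref{sde}. The mean velocity $\bar V$ is constant, and if we write $V^i_t=\bar V+e^{-cB_t}(U^i_t-\bar V)$, then
\[
\dot X^i_t=\bar V+e^{-cB_t}(U^i_t-\bar V),\qquad
\dot U^i_t=\frac1N\sum_{j=1}^N\psi(|X^i_t-X^j_t|)(U^j_t-U^i_t).
\]
This is the deterministic Cucker--Smale system with a continuous, time-dependent coefficient in the position equation. We perform the same substitution directly on weak solutions of \eqref{spde}. Existence, uniqueness and stability then come, path by path, from the single inequality \eqref{key} below. The stochastic Gronwall inequality, the particle approximation, the continuity argument and the uniqueness theory for linear stochastic equations are no longer needed.

The ingredients are classical. The substitution is an instance of the method of Doss \cite{Do} and Sussmann \cite{Su}, and for this model the exponential of $B$ already appears in the velocity bounds of \cite{AH,CS,HJR,HZ}. The deterministic step is Dobrushin's argument \cite{Dob}, which was adapted to alignment models in \cite{CCR,HL}; we use it in a one-sided, weak-strong form. Our contribution is to combine these tools at the level of measure-valued solutions, and to justify each step by elementary means.

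We write $z=(x,v)$ and $\lal\mu,\phi\ral:=\int\phi\,d\mu$. The space $\pp_2$ of probability measures on $\R^{2d}$ with finite second moment carries the Wasserstein distance $W_2$, and $\#$ denotes push-forward. We also set
\[
D_t\phi:=(\bar v_t-v)\cdot\nabla_v\phi,\qquad\text{so that}\qquad
D_t^2\phi=(\bar v_t-v)\otimes(\bar v_t-v):\nabla_v^2\phi-(\bar v_t-v)\cdot\nabla_v\phi .
\]
As in \cite[Definition 1.1 and Remark 1.1]{CS}, the equation is understood weakly, through its It\^o form.

\begin{definition}\label{def}
A measure-valued solution of \eqref{spde} on $[0,T]$ with deterministic datum $\mu_0\in\pp_2$ is an adapted process $(\mu_t)$ whose paths lie almost surely in $\mc([0,T];\pp_2)$, and such that for each $\phi\in\mc^2_c(\R^{2d})$
\[
\lal\mu_t,\phi\ral=\lal\mu_0,\phi\ral+\int_0^t\lal\mu_s,\,v\cdot\nabla_x\phi+F[\mu_s]\cdot\nabla_v\phi+\sigma D_s^2\phi\ral\,ds+c\int_0^t\lal\mu_s,D_s\phi\ral\,dB_s .
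\]
\end{definition}

Here is the main result.

\begin{theorem}\label{thm1}
Let $T>0$, and let $\psi:\R_+\to\R_+$ be bounded and Lipschitz. Let $\mu_0\in\pp_2$ be compactly supported in velocity, say in $\{|v-\bar v_0|\le R\}$.
\begin{itemize}
\item[(i)] Equation \eqref{spde} has exactly one measure-valued solution $\mu$ with datum $\mu_0$, up to indistinguishability. Almost surely, $\mu_t$ is supported in $\{|v-\bar v_0|\le Re^{-cB_t}\}$ for all $t\in[0,T]$.
\item[(ii)] We have $\mu_t=\mz_t\#\mu_0$, where $\mz_t=(\mx_t,\mv_t)$ is the stochastic flow of
\begin{equation}\label{char}
d\mx_t=\mv_t\,dt,\qquad d\mv_t=\big(F[\mu_t](\mz_t)+\sigma(\mv_t-\bar v_t)\big)dt-c\,(\mv_t-\bar v_t)\,dB_t,\qquad \mz_0(z)=z .
\end{equation}
\item[(iii)] If $\tilde\mu$ is a measure-valued solution with any datum $\tilde\mu_0\in\pp_2$, then almost surely
\[
W_2(\mu_t,\tilde\mu_t)\le\alpha\, e^{2Kt}\,W_2(\mu_0,\tilde\mu_0)\quad\text{for all }t\in[0,T],
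\]
where $\alpha:=\exp\big(c\sup_{t\le T}|B_t|\big)$ and $K:=\alpha+\|\psi\|_{L^\infty}+2R\|\psi\|_{Lip}$.
\end{itemize}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.1]{CS}. There $\psi\in\mc^1_b(\R_+)$, both data are compactly supported in velocity, and the bound reads $CW_2(\mu_0,\tilde\mu_0)e^{C(1+W_2(\mu_0,\tilde\mu_0))}$. It follows from \textup{(iii)} with $C=\alpha e^{2KT}$. Note that uniqueness in \textup{(i)} requires no assumption on the support of the competing solution.
\end{remark}

\begin{remark}
The coefficients of \eqref{sde} are locally Lipschitz with linear growth, so the system has a unique global solution. Applying It\^o's formula to $\phi(X^i_t,V^i_t)$ and averaging over $i$ shows that $\mu^N$ satisfies Definition \ref{def}. Hence
\[
\sup_{t\le T}W_2(\mu_t,\mu^N_t)\le\alpha\,e^{2KT}\,W_2(\mu_0,\mu_0^N)\quad\text{almost surely}.
\]
This gives the mean-field limit whenever $W_2(\mu_0,\mu^N_0)\to0$, even if the initial velocities are not bounded uniformly in $N$.
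\end{remark}

The same substitution recovers the phase transition of \cite[Theorem 1.2]{CS}, which is expressed through the variance $E_t:=\lal\mu_t,|v-\bar v_0|^2\ral$.

\begin{theorem}\label{thm2}
Let $\psi$ be Borel with $0<\psi_m\le\psi\le\psi_M$, and let $\mu$ be a measure-valued solution of \eqref{spde} on every interval $[0,T]$. Then almost surely
\begin{equation}\label{path}
E_0\,e^{-2\psi_Mt-2cB_t}\le E_t\le E_0\,e^{-2\psi_mt-2cB_t}\quad\text{for all }t\ge0,
\end{equation}
and consequently
\[
E_0\,e^{-2(\psi_M-2\sigma)t}\le\E[E_t]\le E_0\,e^{-2(\psi_m-2\sigma)t}.
\]
In particular, $\E[E_t]\to0$ if $\psi_m>2\sigma$, while $\E[E_t]\to\infty$ if $\psi_M<2\sigma$ and $E_0>0$.
\end{theorem}

Section \ref{sec_pre} removes the noise and identifies the solutions of a linear continuity equation. Theorem \ref{thm1} is proved in Section \ref{sec_well}, and Theorem \ref{thm2} in Section \ref{sec_lt}. Besides It\^o's formula and elementary analysis, we use two textbook facts. First, if $f_n$ and $f$ are progressively measurable and $f_n\to f$ in $L^2(0,T)$ almost surely, then $\int_0^tf_n\,dB\to\int_0^tf\,dB$ in probability, uniformly in $t\le T$ \cite[Section 3.2]{KS}. Second, $(\pp_2,W_2)$ is complete and optimal couplings exist \cite[Chapters 6 and 7]{AGS}.

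\section{Preliminaries}\label{sec_pre}

\subsection{It\^o's formula and the dilation of velocities}
In this subsection $\psi$ is only assumed to be bounded and Borel. To treat the substitution and its inverse together, we embed \eqref{spde} in a family of equations. For $\kappa\in\R$ and $\lambda\in\pp_2$ with mean velocity $\bar v$, let
\[
b^\kappa_t[\lambda](x,v):=\Big(\bar v+e^{(\kappa-c)B_t}(v-\bar v),\ F[\lambda](x,v)\Big).
\]
We consider adapted processes $(\lambda_t)$ with paths in $\mc([0,T];\pp_2)$ and deterministic $\lambda_0$ such that
\begin{equation}\label{P}
d\lal\lambda_t,\phi\ral=\Big\lal\lambda_t,\ b^\kappa_t[\lambda_t]\cdot\nabla\phi+\frac{\kappa^2}2D_t^2\phi\Big\ral\,dt+\kappa\,\lal\lambda_t,D_t\phi\ral\,dB_t
\tag{$\mathrm P_\kappa$}
\end{equation}
for all $\phi\in\mc^2_c(\R^{2d})$, where $D_t$ is formed with the mean velocity $\bar v_t$ of $\lambda_t$. Thus $(\mathrm P_c)$ is Definition \ref{def}, and $(\mathrm P_0)$ contains no stochastic integral.

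\begin{lemma}\label{lem_mom}
If $\lambda$ solves \eqref{P}, then \eqref{P} holds for every $\phi\in\mc^2(\R^{2d})$ with bounded second derivatives. Moreover, almost surely $\bar v_t=\bar v_0$ for all $t$.
\end{lemma}

\begin{proof}
Test with $\phi_n(z):=\chi(z/n)\phi(z)$, where $\chi\in\mc^\infty_c$ equals $1$ near the origin. We have $|\nabla^k\phi_n|\le C(1+|z|)^{2-k}$ for $k=0,1,2$, and the coefficients grow at most linearly. So the functions integrated against $\lambda_t$ converge pointwise and are bounded by $C(\omega)(1+|z|^2)$. By dominated convergence the integrands in \eqref{P} converge in $L^2(0,T)$ almost surely, which proves the first claim.

Now take $\phi=v_j$. Then $\lal\lambda_t,F[\lambda_t]\ral=0$ by antisymmetry, and $D_tv_j=-D_t^2v_j=(\bar v_t-v)_j$ has mean zero. Hence $d\bar v_t=0$.
\end{proof}

The dilations about the mean velocity,
\[
S_r(x,v):=\big(x,\ \bar v_0+e^r(v-\bar v_0)\big),\qquad r\in\R,
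\]
preserve the alignment force, in the sense that for every $\lambda\in\pp_2$
\begin{equation}\label{hom}
F[S_r\#\lambda]\circ S_r=e^rF[\lambda].
\end{equation}
The next lemma says that dilating by $e^{\theta B_t}$ subtracts $\theta$ from the noise coefficient.

\begin{lemma}\label{lem_dil}
If $\lambda$ solves \eqref{P} and $\theta\in\R$, then $\lambda'_t:=S_{\theta B_t}\#\lambda_t$ solves $(\mathrm P_{\kappa-\theta})$ with the same datum.
\end{lemma}

\begin{proof}
The process $\lambda'$ is adapted and continuous in $\pp_2$. By Lemma \ref{lem_mom}, both $\lambda_t$ and $\lambda'_t$ have mean velocity $\bar v_0$, so for both of them $D_t$ is the fixed operator $D:=(\bar v_0-v)\cdot\nabla_v$. Put $L:=\partial_r+\kappa D$. We claim that for $\Phi\in\mc^2_c(\R\times\R^{2d})$
\begin{equation}\label{ito}
d\lal\lambda_t,\Phi(B_t,\cdot)\ral=\Big\lal\lambda_t,\Big(b^\kappa_t[\lambda_t]\cdot\nabla_z\Phi+\frac12L^2\Phi\Big)(B_t,\cdot)\Big\ral\,dt+\lal\lambda_t,(L\Phi)(B_t,\cdot)\ral\,dB_t .
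\end{equation}
For $\Phi(r,z)=g(r)\phi(z)$, this is the product rule for $g(B_t)$ and $\lal\lambda_t,\phi\ral$, because
\[
L\Phi=g'\phi+\kappa gD\phi,\qquad L^2\Phi=g''\phi+2\kappa g'D\phi+\kappa^2gD^2\phi .
\]
Any $\Phi\in\mc_c^2$ is a $\mc^2$-limit of sums of such products, supported in a fixed compact set: approximate it by polynomials and multiply by a cutoff $\chi_1(r)\chi_2(z)$. Along such a sequence the integrands converge uniformly in $t$, almost surely, so \eqref{ito} follows. (This is a special case of the It\^o--Wentzell formula, obtained as in the proof of It\^o's formula in \cite[Chapter IV]{RY}.)

Given $\phi\in\mc^2_c(\R^{2d})$, we choose $\Phi(r,z):=\phi(S_{\theta r}z)$. This is allowed after cutting off in $r$ and stopping when $|B|$ reaches $n$, and then letting $n\to\infty$. Since $\partial_r(\phi\circ S_r)=-(D\phi)\circ S_r$ and $D(\phi\circ S_r)=(D\phi)\circ S_r$, we find
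\[
L\Phi=(\kappa-\theta)(D\phi)\circ S_{\theta r},\qquad L^2\Phi=(\kappa-\theta)^2(D^2\phi)\circ S_{\theta r}.
\]
By \eqref{hom} and the definition of $b^\kappa_t$,
\[
b^\kappa_t[\lambda_t]\cdot\nabla_z\Phi(B_t,\cdot)=\big(b^{\kappa-\theta}_t[\lambda'_t]\cdot\nabla\phi\big)\circ S_{\theta B_t}.
\]
Thus \eqref{ito} is exactly $(\mathrm P_{\kappa-\theta})$ for $\lambda'$.
\end{proof}

\subsection{The linear continuity equation}
The following fact is classical; see \cite[Section 8.1]{AGS}, where it is obtained by duality and regularization. For probability measures, a direct barrier argument of domain-of-dependence type is enough.

\begin{lemma}\label{lem_lin}
Let $b:[0,T]\times\R^{2d}\to\R^{2d}$ be continuous. Assume that, uniformly in $t$, it is locally Lipschitz and of at most linear growth in $z$, and let $Z_t$ be its flow. A weakly continuous curve $(\nu_t)$ of probability measures satisfies
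\begin{equation}\label{cont}
\lal\nu_t,\phi\ral=\lal\nu_0,\phi\ral+\int_0^t\lal\nu_s,b_s\cdot\nabla\phi\ral\,ds\quad\text{for all }\phi\in\mc^1_c(\R^{2d}),\ t\in[0,T],
\end{equation}
if and only if $\nu_t=Z_t\#\nu_0$ for all $t$.
\end{lemma}

\begin{proof}
The chain rule shows that $Z_t\#\nu_0$ satisfies \eqref{cont}. Conversely, assume \eqref{cont}. For a compactly supported $\mc^1$ function $\phi_t(z)$ of $(t,z)$, taking difference quotients gives
\begin{equation}\label{time}
\frac d{dt}\lal\nu_t,\phi_t\ral=\lal\nu_t,(\partial_t+b_t\cdot\nabla)\phi_t\ral .
\end{equation}
Fix a compact set $Q$. Let $\ell$ be a Lipschitz constant of all the $b_t$ on the $1$-neighbourhood of $\bigcup_{t\le T}Z_t(Q)$. Take $\e>0$ with $2\e e^{\ell T}<1$, and cover $Q$ by finitely many balls of radius $\e$ with centres $z_i\in Q$. Choose a smooth nondecreasing function $\eta$ with $\eta=0$ on $(-\infty,1]$ and $\eta=1$ on $[4,\infty)$, and set
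\[
h^i_t(z):=\eta\big(\e^{-2}e^{-2\ell t}|z-Z_t(z_i)|^2\big),\qquad \phi_t:=1-\prod_ih^i_t .
\]
With $\zeta:=Z_t(z_i)$, we have
\[
(\partial_t+b_t\cdot\nabla)h^i_t=2\e^{-2}e^{-2\ell t}\,\eta'(\cdots)\,\Big[(z-\zeta)\cdot\big(b_t(z)-b_t(\zeta)\big)-\ell|z-\zeta|^2\Big]\le0,
\]
since $\eta'(\cdots)=0$ unless $|z-\zeta|<1$. As $h^i_t\ge0$, it follows that $(\partial_t+b_t\cdot\nabla)\phi_t\ge0$. Moreover, $0\le\phi_t\le1$, $\phi_0=1$ on $Q$, and $\phi_t$ vanishes at distance more than $2\e e^{\ell T}$ from $Z_t(Q)$. By \eqref{time},
\[
\nu_0(Q)\le\lal\nu_0,\phi_0\ral\le\lal\nu_t,\phi_t\ral\le\nu_t\big(\{z:\operatorname{dist}(z,Z_t(Q))\le2\e e^{\ell T}\}\big).
\]
Letting $\e\to0$ yields $\nu_0(Q)\le\nu_t(Z_t(Q))$. For a Borel set $A$, the supremum over compact sets $Q\subset Z_t^{-1}(A)$ gives $(Z_t\#\nu_0)(A)\le\nu_t(A)$. Both measures have mass one, so they coincide.
\end{proof}

\section{Existence, uniqueness and stability: Proof of Theorem \ref{thm1}}\label{sec_well}

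By Lemma \ref{lem_dil}, applied with $(\kappa,\theta)=(c,c)$ and $(0,-c)$, a process $\mu$ solves \eqref{spde} if and only if $\nu_t:=S_{cB_t}\#\mu_t$ solves $(\mathrm P_0)$. We study $(\mathrm P_0)$ for a fixed path of $B$. With $a_t:=e^{-cB_t}$, its vector field is
\[
b^0_t[\lambda](z)=\int H_t(z,z')\,\lambda(dz'),\qquad
H_t(z,z'):=\big(a_tv+(1-a_t)v',\ \psi(|x-x'|)(v'-v)\big).
\]
Let $\Sigma:=\{(x,v):|v-\bar v_0|\le R\}$, and let $\mathcal Y$ be the set of curves in $\mc([0,T];\pp_2)$ supported in $\Sigma$ at all times.

\medskip
\noindent$\diamond$ \emph{The basic estimate.}
We have $a_t\le\alpha$ and $|1-a_t|\le\alpha$. The second component of $H_t(z,z')-H_t(\tilde z,\tilde z')$ equals
\[
\big[\psi(|x-x'|)-\psi(|\tilde x-\tilde x'|)\big](v'-v)+\psi(|\tilde x-\tilde x'|)\big[(v'-\tilde v')-(v-\tilde v)\big].
\]
Therefore
\begin{equation}\label{lip}
|H_t(z,z')-H_t(\tilde z,\tilde z')|\le\big(\alpha+\|\psi\|_{L^\infty}+\|\psi\|_{Lip}|v'-v|\big)\big(|z-\tilde z|+|z'-\tilde z'|\big).
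\end{equation}
If $z,z'\in\Sigma$, the first factor is at most $K$, whatever $\tilde z$ and $\tilde z'$ are.

For any $\nu\in\mc([0,T];\pp_2)$, the field $b^0_t[\nu_t](z)$ is continuous and grows at most linearly, and it is locally Lipschitz in $z$ by \eqref{lip}. Denote its flow by $Z^\nu_t$. Since $|Z^\nu_t(z)|\le C(1+|z|)$, the curve $t\mapsto Z^\nu_t\#\mu_0$ belongs to $\mc([0,T];\pp_2)$. If $\nu\in\mathcal Y$, then $Z^\nu_t(\Sigma)\subset\Sigma$. Indeed, for $z'\in\Sigma$ and $|v-\bar v_0|>R$ we have $(v-\bar v_0)\cdot(v'-v)\le0$. Since $\psi\ge0$, the quantity $|v-\bar v_0|$ cannot increase along a trajectory while it exceeds $R$.

Now let $\nu\in\mathcal Y$, $\tilde\nu\in\mc([0,T];\pp_2)$, $z\in\Sigma$ and $\tilde z\in\R^{2d}$, and put $\delta_t:=|Z^\nu_t(z)-Z^{\tilde\nu}_t(\tilde z)|$. Integrating \eqref{lip} in $(z',\tilde z')$ against an optimal coupling of $\nu_s$ and $\tilde\nu_s$, we get
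\[
\delta_t\le|z-\tilde z|+K\int_0^t\big(\delta_s+W_2(\nu_s,\tilde\nu_s)\big)\,ds .
\]
We apply Gronwall's lemma, and then take the $L^2$ norm in $(z,\tilde z)$ with respect to an optimal coupling of $\mu_0$ and an arbitrary $\tilde\mu_0\in\pp_2$. The result is
\begin{equation}\label{key}
W_2\big(Z^\nu_t\#\mu_0,\ Z^{\tilde\nu}_t\#\tilde\mu_0\big)\le e^{Kt}W_2(\mu_0,\tilde\mu_0)+K\int_0^te^{K(t-s)}W_2(\nu_s,\tilde\nu_s)\,ds .
\end{equation}

\medskip
\noindent$\diamond$ \emph{Existence and support.}
The formula $(\Gamma\nu)_t:=Z^\nu_t\#\mu_0$ defines a map from $\mathcal Y$ to itself. By \eqref{key} with $\tilde\mu_0=\mu_0$, it is a contraction of ratio $1/2$ for the complete metric $\sup_{t\le T}e^{-3Kt}W_2(\nu_t,\tilde\nu_t)$. Let $\nu\in\mathcal Y$ be its fixed point.

For each path of $B$, $\nu$ is the limit of the iterates of $\Gamma$ started from the constant curve $\mu_0$. These iterates are adapted, because an ordinary differential equation with adapted coefficients has an adapted flow. Hence $\nu$ is adapted, and it solves $(\mathrm P_0)$ by the chain rule. Consequently
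\[
\mu_t:=S_{-cB_t}\#\nu_t
\]
solves \eqref{spde}, and it is supported in $S_{-cB_t}(\Sigma)=\{|v-\bar v_0|\le Ra_t\}$.

\medskip
\noindent$\diamond$ \emph{Stochastic characteristics.}
Write $Z^\nu_t=(X_t,U_t)$ and set $\mz_t:=S_{-cB_t}\circ Z^\nu_t$. Then $\mu_t=\mz_t\#\mu_0$, with $\mx_t=X_t$ and $\mv_t=\bar v_0+a_t(U_t-\bar v_0)$. By Lemma \ref{lem_mom}, $\nu_t$ and $\mu_t$ have mean velocity $\bar v_0$, so $\dot X_t=\mv_t$. Furthermore,
\[
da_t=\sigma a_t\,dt-c\,a_t\,dB_t,\qquad a_t\dot U_t=a_tF[\nu_t](Z^\nu_t)=F[\mu_t](\mz_t),
\]
the last equality being \eqref{hom}. The product rule now gives \eqref{char}. Read backwards, the computation shows that $S_{cB_t}$ sends every solution of \eqref{char} to a trajectory of $Z^\nu$, so \eqref{char} has no other solution. This proves (ii).

\medskip
\noindent$\diamond$ \emph{Stability and uniqueness.}
Let $\tilde\mu$ be any solution with datum $\tilde\mu_0\in\pp_2$. Put $\tilde\nu_t:=\tilde S_{cB_t}\#\tilde\mu_t$, where $\tilde S$ denotes the dilation about the mean velocity of $\tilde\mu_0$. Then $\tilde\nu$ solves $(\mathrm P_0)$.

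Outside one null set, $(\mathrm P_0)$ holds for all $t$ and for a countable family of test functions which approximates every element of $\mc^1_c$ in the $\mc^1$ norm, with supports in a fixed compact set. As no stochastic integral is present, it then holds for all $\phi\in\mc^1_c$. Lemma \ref{lem_lin} gives $\tilde\nu_t=Z^{\tilde\nu}_t\#\tilde\mu_0$. The left side of \eqref{key} is thus $W_2(\nu_t,\tilde\nu_t)$, and Gronwall's lemma yields
\[
W_2(\nu_t,\tilde\nu_t)\le e^{2Kt}W_2(\mu_0,\tilde\mu_0).
\]

It remains to undo the dilations. Let $\pi$ be an optimal coupling of $\nu_t$ and $\tilde\nu_t$, and let $m:=\int(v-\tilde v)\,d\pi$ be the difference of their mean velocities. The map $(S_{-cB_t},\tilde S_{-cB_t})$ sends $\pi$ to a coupling of $\mu_t$ and $\tilde\mu_t$. It preserves $x-\tilde x$ and replaces $v-\tilde v$ by $m+a_t(v-\tilde v-m)$. Since $v-\tilde v-m$ has mean zero,
\[
W_2^2(\mu_t,\tilde\mu_t)\le\int|x-\tilde x|^2\,d\pi+|m|^2+a_t^2\int|v-\tilde v-m|^2\,d\pi\le\alpha^2\,W_2^2(\nu_t,\tilde\nu_t).
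\]
This proves (iii). The choice $\tilde\mu_0=\mu_0$ gives the uniqueness in (i), and the proof is complete. \qed

\section{Flocking and non-flocking: Proof of Theorem \ref{thm2}}\label{sec_lt}

By Lemma \ref{lem_dil}, $\nu_t:=S_{cB_t}\#\mu_t$ solves $(\mathrm P_0)$. Set
\[
G_t:=\lal\nu_t,|v-\bar v_0|^2\ral=e^{2cB_t}E_t .
\]
Lemma \ref{lem_mom} allows the test function $|v-\bar v_0|^2$. After symmetrization we obtain, for almost every $t$,
\[
\dot G_t=-\iint\psi(|x-x'|)\,|v-v'|^2\,\nu_t(dz)\,\nu_t(dz').
\]
Since $\nu_t$ has mean velocity $\bar v_0$, we have $\iint|v-v'|^2\,\nu_t(dz)\,\nu_t(dz')=2G_t$. Hence $-2\psi_MG_t\le\dot G_t\le-2\psi_mG_t$, which gives \eqref{path}. The bounds on $\E[E_t]$ follow from $\E[e^{-2cB_t}]=e^{4\sigma t}$. \qed

\begin{remark}
Since $B_t/t\to0$, \eqref{path} also shows that $E_t\to0$ exponentially fast almost surely, for every $\sigma$. This is \cite[Proposition 4.1]{CS}.
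\end{remark}

\end{document}
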